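\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Thrm}{Theorem}[section]
\newtheorem{Lmm}[Thrm]{Lemma}
\newtheorem{Dfnt}[Thrm]{Definition}
\newtheorem{Rmrq}[Thrm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bd}{\partial\Omega}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Proof}{\par\noindent Proof.\par}
\newcommand{\eop}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Dual bounded sequences in convex domains of finite type. A short proof of interpolation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Let $\Omega$ be a convex domain of finite type in $\mathbb C^n$ and let $S\subset\Omega$ be dual bounded in $H^p(\Omega)$. E.~Amar proved that $S$ is then $H^q(\Omega)$ interpolating, with a linear extension operator, for $q<\min(p,2)$, and for all finite $q$ when $p=\infty$. We give a short proof of this theorem, which yields the whole range $q<p$. The Carleson condition, which was the hard step, comes from expanding a product of factors $1-\epsilon\varphi_a$, where $\varphi_a$ is a multiple of the Poisson--Szeg\"o kernel at $a$. The only tools are the classical kernel estimates and the Hardy--Littlewood maximal theorem.
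\end{abstract}

\section{Introduction.}

This work is concerned with the passage from dual boundedness to interpolation in Hardy spaces of several complex variables.

In all that follows, $\Omega\subset\mathbb C^n$ is a bounded convex domain of finite type with $\mathcal C^\infty$ boundary, and $\sigma$ is the surface measure of $\bd$. Functions of the Hardy space $H^p(\Omega)$ are identified with their boundary values \cite{Stein}. Integrals and norms of functions are taken on $\bd$ with respect to $\sigma$, and $1/p+1/p'=1$. We write $k_a$ for the Szeg\"o kernel at $a\in\Omega$, and we set
\[
v_a:=1/k_a(a).
\]

\begin{Dfnt}
A sequence $S\subset\Omega$ is {\bf dual bounded} in $H^p(\Omega)$ when some bounded family $\{\rho_a\}_{a\in S}$ in $H^p(\Omega)$ satisfies $\rho_a(b)=\delta_{a,b}\|k_a\|_{p'}$ for $a,b\in S$.
\end{Dfnt}

For $p=\infty$ we also allow the usual, weaker, requirement $\rho_a(b)=\delta_{a,b}$.

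\begin{Dfnt}
A sequence $S\subset\Omega$ is $H^q(\Omega)$ {\bf interpolating with the linear extension property} when some bounded linear map $E:\ell^q(S)\to H^q(\Omega)$ satisfies $(E\lambda)(a)=\lambda_a\|k_a\|_{q'}$ for $\lambda\in\ell^q(S)$ and $a\in S$.
\end{Dfnt}

We shall prove the following.

\begin{Thrm}\label{main}
Let $1\le q<p\le\infty$. Every sequence which is dual bounded in $H^p(\Omega)$ is $H^q(\Omega)$ interpolating with the linear extension property.
\end{Thrm}

This contains the main theorem of Amar \cite[Theorem 1.15]{Aspc}, where $q<2$ is required as soon as $p$ is finite.

In the disc, even $q=p$ is allowed, by the theorems of Carleson \cite{Carleson} and Shapiro--Shields \cite{SS}. In the ball, Theorem~\ref{main} is due to Amar \cite{Ball}. His proof rests on a theorem of Thomas \cite{Thomas}, which gives that $\sum_{a\in S}v_a\delta_a$ is a Carleson measure.

For convex domains of finite type, the Carleson condition occupies most of \cite{Aspc}. The points lying over strictly pseudo-convex boundary points are counted by Blaschke and Malliavin conditions for the zero sets of the $\rho_a$, in specially built sub domains. The other points are counted by means of the Minkowski dimension of the weakly pseudo-convex set; this is the theory of almost strictly pseudo-convex domains. A Carleson embedding theorem and the abstract extension theorem of \cite{LinExt} then give the conclusion.

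We neither use nor reprove those intermediate results. They are replaced by the next statement, whose proof treats all the points alike. Here $r_a$ is the distance from $a$ to $\bd$, $x_a$ is a nearest boundary point, and $B(x,t)$ is the pseudo-ball recalled in section~\ref{convex}.

\begin{Thrm}\label{pack}
Let $S$ be dual bounded in $H^p(\Omega)$, $1<p\le\infty$. There are $N\in\mathbb N$ and $\gamma>0$ with the following property. For every finite set $\Lambda\subset S$ there are functions $F_a\ge0$ on $\bd$, $a\in\Lambda$, such that
\[
F_a=0\ \text{ outside }B_a:=B(x_a,2^Nr_a),\qquad
\sum_{a\in\Lambda}F_a\le1,\qquad \int F_a\ge\gamma v_a.
\]
\end{Thrm}

Here is the idea. The function $\varphi_a:=|v_ak_a|^2$ is a bounded bump at scale $r_a$, and $\int u\varphi_a=v_au(a)$ for holomorphic $u$. Up to a truncation, we take
\[
F_a=\epsilon\varphi_aW,\qquad W=\prod_b(1-\epsilon\varphi_b),
\]
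where $b$ runs over the points nearer to the boundary than $a$.

$\bullet$ The sum of the $F_a$ telescopes, so it is at most $1$.

$\bullet$ Telescoping in the opposite order gives $1-W=\epsilon\sum_b\varphi_bw_b$, where $w_b$ is almost constant at the scale of $\varphi_b$. If $u(a)=1$ and $u$ vanishes at the points $b$, then $u$ is orthogonal to each $\varphi_b$. Hence $\int u\varphi_aW$ is close to $\int u\varphi_a=v_a$, and $F_a$ cannot be small.

Several ideas are borrowed. Ordering the points by their distance to the boundary and damping each term so that the sum telescopes is the device of Jones's interpolation formula \cite{Jones}; here the damping factors are real instead of holomorphic. Exhausting a positive function by Poisson kernels is the theme of Hayman and Lyons \cite{HL}. That a Carleson condition can follow from interpolation by real variable arguments goes back to the work of Carleson and Garnett \cite{CG} on bounded harmonic functions. The conclusion of Theorem~\ref{pack} is the familiar ``sparse'' form of the Carleson condition, see \cite{LN}. Finally, the extension operator is a variant of the one in \cite{LinExt,Ball}, and we estimate it by a dual form of the balayage argument of \cite{Ball}.

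The paper is arranged in three further sections.

In section~\ref{convex} we state the published estimates we rely on and derive the properties of $\varphi_a$.

In section~\ref{carleson} we prove Theorem~\ref{pack}.

In section~\ref{interp} we deduce Theorem~\ref{main}.

\section{Kernels of a convex domain of finite type.}\label{convex}

\subsection{The known estimates.}

The facts in this subsection are due to McNeal \cite{McN94,McN02} and to McNeal and Stein \cite{MS94,MS97}; see also \cite{GP}. They concern the domain only.

Let $m\ge2$ be a bound for the type of $\Omega$ and let $\varrho$ be a convex defining function. For $\xi\in\mathbb C^n\setminus\{0\}$ put
\[
\tau(z,\xi,t):=\sup\{s>0:\ |\varrho(z+\zeta\xi)-\varrho(z)|\le t\ \text{ for all }\zeta\in\mathbb C,\ |\zeta|\le s\}.
\]
These radii define McNeal's polydiscs $P_t(z)$, and a bounded symmetric pseudo-distance $d(x,y)\simeq\inf\{t:y\in P_t(x)\}$ on $\bd$. Let $B(x,t)$ be its balls and $V(x,t):=\sigma(B(x,t))$. For $z,w\in\bar\Omega$ put
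\[
D(z,w):=r_z+r_w+d(x_z,x_w).
\]

For $x\in\bd$ and $0<t\le s\lesssim1$ one has
\begin{equation}\label{vol}
V(x,2t)\lesssim V(x,t),\qquad V(x,s)\gtrsim(s/t)V(x,t).
\end{equation}
If moreover $z\in\bar\Omega\cap P_{Ct}(x)$, with $C$ fixed, then
\begin{equation}\label{tau}
D(z,x)\lesssim t,\qquad \tau(x,z-x,t)\gtrsim1,\qquad
\tau(z,\xi,s)\gtrsim(s/t)^{1/m}\tau(x,\xi,t).
\end{equation}
In particular $(\bd,d,\sigma)$ is a space of homogeneous type. Its uncentered maximal operator $M$ is therefore bounded on $L^s(\sigma)$ for $1<s\le\infty$ \cite{CW}.

\begin{Thrm}[McNeal, McNeal--Stein]\label{known}
The Szeg\"o kernel $k_a(z)$ and the Bergman kernel $K(z,a)$ are smooth on $\bar\Omega\times\bar\Omega$ off the boundary diagonal. For $a\in\Omega$, $z\in\bar\Omega$ and $D=D(z,a)$,
\begin{gather}
|k_a(z)|\lesssim\frac1{V(x_a,D)},\qquad
|\partial_\xi k_a(z)|\lesssim\frac1{\tau(z,\xi,D)\,V(x_a,D)},\label{szego}\\
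|K(z,a)|\lesssim\frac1{D\,V(x_a,D)},\qquad
K(a,a)\gtrsim\frac1{r_aV(x_a,r_a)}.\label{bergman}
\end{gather}
\end{Thrm}

These estimates are usually stated at small scales. When $t$ or $D$ is bounded below they follow from smoothness and compactness.

\subsection{The Poisson--Szeg\"o bumps.}

For $a\in\Omega$ set $B_a^k:=B(x_a,2^kr_a)$ and
\[
g_a:=v_ak_a,\qquad \varphi_a:=|g_a|^2,\qquad
\psi_a:=v_a\sum_{k\ge0}2^{-k}\frac{\ind_{B_a^k}}{\sigma(B_a^k)}.
\]
Thus $g_a(a)=1$, and $\varphi_a/v_a$ is the Poisson--Szeg\"o kernel. Put $\eta:=1/m\le1/2$. The two lemmas below are routine; the use of the Bergman kernel as a test function in (i) is taken from \cite{Aspc}.

\begin{Lmm}\label{bump}
Uniformly in $a\in\Omega$ and $x,y\in\bd$:

(i) $v_a\simeq\sigma(B_a^0)$, and $\|k_a\|_{s'}\lesssim v_a^{-1/s}$ for each $1\le s<\infty$;

(ii) $\int u\varphi_a=v_au(a)$ for $u\in H^p(\Omega)$, $p>1$;

(iii) $\varphi_a\lesssim\psi_a\lesssim1$ on $\bd$;

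(iv) $|\varphi_a(x)-\varphi_a(y)|\lesssim\min\big(1,d(x,y)/r_a\big)^\eta\,(\psi_a(x)+\psi_a(y))$.
\end{Lmm}

\Proof
Let $G_a(x):=1/V(x_a,r_a+d(x_a,x))$. If $k$ is the first index with $x\in B_a^k$, then \eqref{vol} gives
\begin{equation}\label{G}
G_a(x)\simeq1/\sigma(B_a^k)\lesssim2^{-k}/\sigma(B_a^0).
\end{equation}
Summing over $k$ we get $\|G_a\|_{s'}\lesssim\sigma(B_a^0)^{-1/s}$. By Theorem~\ref{known}, both $|k_a|$ and $r_a|K(\cdot,a)|$ are $\lesssim G_a$ on $\bd$. Hence $\|k_a\|_{s'}\lesssim\sigma(B_a^0)^{-1/s}$ and
\[
\sigma(B_a^0)^{-1}\lesssim r_aK(a,a)=r_a\langle K(\cdot,a),k_a\rangle
\lesssim\sigma(B_a^0)^{-1/2}\|k_a\|_2.
\]
As $\|k_a\|_2^2=1/v_a$, this proves (i).

The formula $f(a)=\int f\bar k_a$ extends to $f\in H^p(\Omega)$, because $k_a$ is bounded and the dilates of $f$ about a point of $\Omega$ tend to $f$ in $L^1(\sigma)$. Taking $f=ug_a$ gives (ii).

By \eqref{G} and (i) we have $\varphi_a\lesssim(v_aG_a)^2\lesssim\psi_a\lesssim1$, which is (iii).

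In (iv) we may now suppose that $0<t:=d(x,y)\le r_a$. By convexity the segment $[x,y]$ lies in $\bar\Omega\cap P_{Ct}(x)$. For $z$ on this segment, \eqref{tau} gives $D(z,a)\simeq D(x,a)$ and $\tau(z,y-x,D(z,a))\gtrsim(r_a/t)^\eta$. Integrating \eqref{szego} along the segment,
\[
|g_a(x)-g_a(y)|\lesssim(t/r_a)^\eta\,v_aG_a(x).
\]
It remains to multiply by $|g_a(x)|+|g_a(y)|\lesssim v_aG_a(x)$.
\eop

\begin{Lmm}
Let $a\in\Omega$, $N\in\mathbb N$, $1<p\le\infty$, and let $h$ be measurable on $\bd$. Then, with $C$ independent of $N$,
\begin{equation}\label{tail}
\int_{\bd\setminus B_a^N}|h|\varphi_a\le C\,(2^{-N}v_a)^{1/p'}\|h\|_p.
\end{equation}
Moreover, for every $y\in B_a^N$,
\begin{equation}\label{max}
\int|h(x)|\varphi_a(x)\Big(2+\frac{d(x,y)}{r_a}\Big)^{1/2}d\sigma(x)\le C_N\,v_a\,Mh(y).
\end{equation}
\end{Lmm}

\Proof
We have $\varphi_a^{p'}\lesssim\psi_a$, and the integral of $\psi_a$ outside $B_a^N$ is at most $2^{-N}v_a$. So \eqref{tail} is H\"older's inequality.

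In \eqref{max} replace $\varphi_a$ by $\psi_a$. The ball $B_a^{k+N}$ contains $y$ and $B_a^k$, and its measure is at most $C_N\sigma(B_a^k)$. So the term of index $k$ contributes at most $C_Nv_a2^{-k/2}Mh(y)$.
\eop

\section{The Carleson condition.}\label{carleson}

Let $S$ be dual bounded in $H^p(\Omega)$, $1<p\le\infty$, and put $u_a:=\rho_a/\rho_a(a)$. By Lemma~\ref{bump}~(i), $1=g_a(a)\le\|g_a\|_p\|k_a\|_{p'}\lesssim v_a^{1/p}\|k_a\|_{p'}$. Together with Lemma~\ref{bump}~(ii), this gives, for $a,b\in S$,
\begin{equation}\label{dual}
u_a(b)=\delta_{a,b},\qquad \int u_a\varphi_b=v_a\delta_{a,b},\qquad \|u_a\|_p\lesssim v_a^{1/p}.
\end{equation}
For $p=\infty$ this holds with either normalization of $\rho_a$. From here on, constants may depend on $\Omega$, on the exponents and on $\sup_a\|\rho_a\|_p$.

\subsection{Points at a fixed scale.}

Put $S_r:=\{b\in S:r\le r_b<2r\}$.

\begin{Lmm}\label{scale}
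We have $\sum_{b\in S_r}\psi_b\lesssim1$, uniformly in $r>0$.
\end{Lmm}

\Proof
We first show that the balls $B_b^0$, $b\in S_r$, have bounded overlap. Fix $x\in\bd$ and let $T:=\{b\in S_r:x\in B_b^0\}$, so that $v_b\simeq V(x,r)$ for $b\in T$. For distinct $a,b\in T$ we have
\[
v_a=\int u_a(\varphi_a-\varphi_b).
\]
By \eqref{tail} and \eqref{dual}, if $L$ is a large enough constant, the complement of $B:=B(x,Lr)$ contributes at most $v_a/2$ to this integral. Since $\int_B|u_a|\lesssim v_a$, we get $\sup_B|\varphi_a-\varphi_b|\ge\kappa$ for a constant $\kappa>0$.

By Lemma~\ref{bump}~(iv) there is a constant $\theta>0$ such that $|\varphi_b(y)-\varphi_b(y')|\le\kappa/4$ when $b\in T$ and $d(y,y')<\theta r$. By doubling, $B$ is covered by a bounded number $J$ of balls $B(y_i,\theta r)$. The vectors $(\varphi_b(y_i))_{i\le J}$, $b\in T$, lie in a fixed cube of $\mathbb R^J$ and are $\kappa/2$ apart from each other. Hence $\#T\lesssim1$.

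Now fix $k\ge0$. If $b\in S_r$ and $x\in B_b^k$, then $B_b^0\subset B(x,C2^kr)$ and $\sigma(B_b^k)\simeq V(x,C2^kr)$. So the bounded overlap gives
\[
\sum_{b\in S_r,\ x\in B_b^k}\frac{v_b}{\sigma(B_b^k)}\lesssim1.
\]
Multiply by $2^{-k}$ and add.
\eop

Summing over dyadic scales and using Lemma~\ref{bump}~(iii) and (iv), we obtain, for $r>0$ and $x,y\in\bd$,
\begin{gather}
\sum_{b\in S,\ r_b\le r}(r_b/r)^\eta\varphi_b\lesssim1,\label{small}\\
\sum_{c\in S,\ r_c\ge r}|\varphi_c(x)-\varphi_c(y)|
\lesssim\sum_{j\ge0}\min\Big(1,\frac{d(x,y)}{2^jr}\Big)^\eta
\lesssim\log\Big(2+\frac{d(x,y)}r\Big).\label{large}
\end{gather}

\subsection{Proof of Theorem~\ref{pack}.}

By \eqref{tail} and \eqref{dual} we can fix $N$ so that the balls $B_a:=B_a^N$ satisfy
\begin{equation}\label{N}
\int_{B_a}\varphi_a\ge\frac{v_a}2,\qquad
\int_{\bd\setminus B_a}|u_a|\varphi_a\le\frac{v_a}4\qquad(a\in S).
\end{equation}
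Choose a total order on the finite set $\Lambda$ such that $a\prec b$ implies $r_a\ge r_b$. Let $\epsilon>0$ be small enough that $\epsilon\varphi_a\le1/2$ for all $a$. It will be decreased twice below, and {\sl the constants in this proof do not depend on $\epsilon$ or on $\Lambda$}. With $\chi_a:=\varphi_a\ind_{B_a}$, define
\[
F_a:=\epsilon\chi_a\prod_{b\succ a}(1-\epsilon\chi_b).
\]
Then $F_a\ge0$, $F_a$ vanishes outside $B_a$, and
\[
\sum_{a\in\Lambda}F_a=1-\prod_{b\in\Lambda}(1-\epsilon\chi_b)\le1.
\]
We have to bound $\int F_a$ from below.

\subsubsection{Telescoping in the opposite order.}

Fix $a\in\Lambda$. Let $Z:=\{b\in\Lambda:b\succ a,\ B_b\cap B_a\ne\emptyset\}$ and
\[
W:=\prod_{b\in Z}(1-\epsilon\varphi_b),\qquad
w_b:=\prod_{c\in Z,\ c\prec b}(1-\epsilon\varphi_c)\quad(b\in Z).
\]
If $b\succ a$ is not in $Z$, then $\chi_b=0$ on $B_a$. Hence $F_a\ge\epsilon\chi_aW$. We also have the identity
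\begin{equation}\label{unity}
1=W+\sum_{b\in Z}\epsilon\varphi_bw_b.
\end{equation}
Integrating it against $u_a\varphi_a$ gives
\begin{equation}\label{split}
v_a=\int u_a\varphi_aW+\epsilon\sum_{b\in Z}I_b,\qquad
I_b:=\int u_a\varphi_b\,\varphi_aw_b.
\end{equation}

\subsubsection{Estimate of the terms $I_b$.}

Let $b\in Z$, $x,y\in\bd$ and $t:=2+d(x,y)/r_b$. The factors of $w_b$ lie in $[1/2,1]$ and come from points $c$ with $r_c\ge r_b$. So \eqref{large} gives
\[
|\log w_b(x)-\log w_b(y)|\le C_0\epsilon\log t.
\]
We require $C_0\epsilon\le1/2$. Then, by the convexity of $s\mapsto t^s$,
\[
|w_b(x)-w_b(y)|\le(t^{C_0\epsilon}-1)\,w_b(y)\le2C_0\epsilon\,t^{1/2}w_b(y).
\]
By Lemma~\ref{bump}, $\varphi_a\lesssim1$ and $|\varphi_a(x)-\varphi_a(y)|\lesssim(r_b/r_a)^\eta t^{1/2}$. As $w_b\le1$, we get
\[
|(\varphi_aw_b)(x)-(\varphi_aw_b)(y)|\lesssim\big(\epsilon w_b(y)+(r_b/r_a)^\eta\big)\,t^{1/2}.
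\]

Now $\int u_a\varphi_b=0$, so $I_b$ does not change when the constant $(\varphi_aw_b)(y)$ is subtracted from $\varphi_aw_b$. By \eqref{max}, for every $y\in B_b$,
\[
|I_b|\lesssim v_b\big(\epsilon w_b(y)+(r_b/r_a)^\eta\big)Mu_a(y).
\]
We integrate this over $B_b$ against $\varphi_b(y)\,d\sigma(y)$, whose mass is at least $v_b/2$ by \eqref{N}:
\[
|I_b|\lesssim\int_{B_b}\big(\epsilon\varphi_bw_b+(r_b/r_a)^\eta\varphi_b\big)Mu_a.
\]
By \eqref{unity} and \eqref{small}, the sum over $b\in Z$ of the functions in parentheses is bounded. All the balls $B_b$, $b\in Z$, lie in one ball $B^*=B(x_a,Cr_a)$, and $\sigma(B^*)\lesssim v_a$. So the maximal theorem and \eqref{dual} give
\[
\sum_{b\in Z}|I_b|\le C\int_{B^*}Mu_a\le C\sigma(B^*)^{1/p'}\|Mu_a\|_p\le C_1v_a.
\]

\subsubsection{Choice of $\epsilon$.}

We fix $\epsilon$ so that, in addition, $C_1\epsilon\le1/4$. Then \eqref{split} gives $|\int u_a\varphi_aW|\ge3v_a/4$. By \eqref{N}, the complement of $B_a$ accounts for at most $v_a/4$ of this. Since $0\le\chi_aW\lesssim1$, H\"older's inequality yields
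\[
\frac{v_a}2\le\int|u_a|\chi_aW\lesssim v_a^{1/p}\Big(\int\chi_aW\Big)^{1/p'}.
\]
Hence $\int F_a\ge\epsilon\int\chi_aW\gtrsim\epsilon v_a$.
\eop

\begin{Rmrq}
It follows that $\sum_{a\in S}v_a\delta_a$ is a geometric Carleson measure. Indeed, if $r_a\le t$ and $x_a\in B(x,t)$, then $B_a\subset B(x,Ct)$. So any finite sum of the corresponding $v_a$ is at most $\gamma^{-1}V(x,Ct)\lesssim V(x,t)$.
\end{Rmrq}

\section{The linear extension operator.}\label{interp}

\noindent Proof of Theorem~\ref{main}.\par
For $\lambda\in\ell^q(S)$ with finite support $\Lambda$, set
\[
E\lambda:=\sum_{a\in\Lambda}\lambda_a\|k_a\|_{q'}\,u_a\,g_a^2.
\]
This function belongs to $H^q(\Omega)$, depends linearly on $\lambda$, and takes the value $\lambda_a\|k_a\|_{q'}$ at each $a\in S$. We estimate its norm by duality.

Let $h\in L^{q'}(\sigma)$ and $h^*:=\big(M(|h|^{p'})\big)^{1/p'}$. Because $q'>p'$, the maximal theorem gives $\|h^*\|_{q'}\lesssim\|h\|_{q'}$. Let $h_a:=\inf_{B_a}h^*$, with the balls of Theorem~\ref{pack}. By H\"older's inequality, the bound $\varphi_a^{p'}\lesssim\varphi_a$, \eqref{dual} and \eqref{max},
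\[
\int|u_ag_a^2h|\lesssim\|u_a\|_p\Big(\int\varphi_a|h|^{p'}\Big)^{1/p'}\lesssim v_ah_a.
\]
As $\|k_a\|_{q'}\lesssim v_a^{-1/q}$, we get
\[
\int|(E\lambda)h|\lesssim\sum_{a\in\Lambda}|\lambda_a|\,v_a^{1/q'}h_a.
\]
If $q=1$, the last sum is at most $\|\lambda\|_{\ell^1}\|h\|_\infty$. If $q>1$, it is at most $\|\lambda\|_{\ell^q}(\sum_av_ah_a^{q'})^{1/q'}$, and Theorem~\ref{pack} gives
\[
\sum_{a\in\Lambda}v_ah_a^{q'}\le\frac1\gamma\sum_{a\in\Lambda}\int F_a\,(h^*)^{q'}
\le\frac1\gamma\int(h^*)^{q'}\lesssim\|h\|_{q'}^{q'}.
\]
In both cases $\|E\lambda\|_q\lesssim\|\lambda\|_{\ell^q}$, with a constant independent of $\Lambda$.

Since $q<\infty$, $E$ extends by density to a bounded operator from $\ell^q(S)$ to $H^q(\Omega)$. Point evaluations are continuous on $H^q(\Omega)$, so the extension still takes the required values on $S$.
\eop

\begin{Rmrq}
For $0<q<1$ the norm $\|k_a\|_{q'}$ has to be replaced by $v_a^{-1/q}$, and the result is then immediate for every $p\ge1$. Indeed $\|u_a\|_p\lesssim v_a^{1/p}$ holds also for $p=1$, because $\|k_a\|_\infty\ge1/v_a$. For a large integer $l$, H\"older's inequality gives $\|u_ag_a^l\|_q^q\lesssim v_a$. As $\|\cdot\|_q^q$ is subadditive, $\lambda\mapsto\sum_a\lambda_av_a^{-1/q}u_ag_a^l$ is a bounded extension operator.
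\end{Rmrq}

\end{document}
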